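\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Tube}{\mathrm{Tube}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ddc}{dd^c}
\newcommand{\dbar}{\overline\partial}
\newcommand{\lowm}{{\underline{\mathrm m}}}
\newcommand{\upm}{{\overline{\mathrm m}}}

\title[A short proof of the uniqueness criterion]{A short proof of the uniqueness criterion for tangent currents along a submanifold}
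\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a positive closed current on a complex manifold, and let $B$ be a relatively compact open subset of a K\"ahler submanifold. Nguy\^en and Truong proved that $T$ has a unique tangent current along $B$ if its average means on the tubes over $B$ satisfy one of two Dini conditions. We give a short, self-contained proof of this theorem and of its local version. Near $\partial B$ we only ask that $T$ have Lipschitz coefficients. The proof follows a single linear combination of the average means, which is comparable to the mass of the dilated current and almost monotone in the radius.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a complex manifold of dimension $k$, $V\subset X$ is a complex submanifold of dimension $l<k$, and $T$ is a positive closed $(p,p)$-current on $X$. We normalize $d^c$ so that $\ddc=\frac i\pi\partial\dbar$. Tangent currents are the limits obtained by dilating $T$ in the directions normal to $V$. They may depend on the sequence of dilations. This note is about conditions under which they do not.

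\subsection{Tangent currents for $l=0$}

Suppose that $V$ is the origin of $\C^k$. Let $\nu(r)$ be the mass of $T$ in the ball of radius $r$, divided by $r^{2(k-p)}$. As $r\to0$, it decreases to a limit $\nu(0)$, which is the Lelong number up to normalization. Kiselman \cite{Ki} showed that the tangent current need not be unique. Sufficient conditions are given by the following theorem. Here and below, $\int_0$ denotes an integral over some interval $(0,r_0)$.

\begin{theorem}[Blel--Demailly--Mouzali \cite{BDM}]\label{T:BDM}
The tangent current at the origin is unique if
\[
\int_0\sqrt{\nu(r)-\nu(r/2)}\,\frac{dr}r<\infty\qquad\text{or}\qquad\int_0\big(\nu(r)-\nu(0)\big)\frac{dr}r<\infty .
\]
\end{theorem}

\subsection{Tangent currents for $l>0$ and the generalized Lelong numbers}

Let $\pi:\E\to V$ be the normal bundle, with $V$ as its zero section, and let $A_\lambda$ be multiplication by $\lambda\in\C^*$ in the fibers. Dinh and Sibony \cite{DS} transport $T$ to $\E$ by an \emph{admissible map} $\tau$ (Definition \ref{D:adm}), which in general cannot be taken holomorphic. Given an open set $B\Subset V$, a \emph{tangent current along $B$} is a weak limit on $\pi^{-1}(B)$ of the currents
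\[
T_\lambda:=(A_\lambda)_*\tau_*T
\]
along a sequence $\lambda\to\infty$.

Nguy\^en \cite{Ng}, extending work of Alessandrini and Bassanelli \cite{AB}, introduced the following substitutes for $\nu(r)$. Fix a K\"ahler form $\omega$ on $V$ and a smooth Hermitian metric $h=\|\cdot\|$ on $\E$ near $\overline B$. Put
\[
\varphi(y):=\|y\|^2,\qquad\alpha:=\ddc\log\varphi,\qquad\beta:=\ddc\varphi,
\]
\[
q:=k-p,\qquad\lowm:=\max(0,l-p),\qquad\upm:=\min(l,q).
\]
Let $\Tube(B,r)$ and $\Tube(B,s,r)$ be the subsets of $\pi^{-1}(B)$ where $\|y\|<r$ and where $s<\|y\|<r$. For $\lowm\le j\le\upm$, set
\begin{align*}
\nu_j(T,B,r,\tau,h)&:=r^{-2(q-j)}\int_{\Tube(B,r)}\tau_*T\wedge\pi^*\omega^j\wedge\beta^{q-j},\\
\kappa_j(T,B,s,r,\tau,h)&:=\int_{\Tube(B,s,r)}\tau_*T\wedge\pi^*\omega^j\wedge\alpha^{q-j},\\
\kappa_j^\bullet(T,B,r,\tau,h)&:=\limsup_{s\to0}\kappa_j(T,B,s,r,\tau,h).
\end{align*}
We abbreviate these to $\nu_j(r)$, $\kappa_j(s,r)$ and $\kappa_j^\bullet(r)$. The limits of the average means $\nu_j(r)$ as $r\to0$ are the \emph{generalized Lelong numbers} of $T$ along $B$.

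\subsection{Statement of the main results}

Our hypothesis at the boundary is the following.
\begin{itemize}
\item[(L)] On a neighborhood of $\partial B$ in $X$, the current $T$ is a form with locally Lipschitz coefficients.
\end{itemize}

\begin{theorem}\label{T:main1}
Let $\omega$ be a K\"ahler form on $V$, let $B\Subset V$ be open, let $\tau$ be an admissible map along $B$, and let $h$ be a Hermitian metric on $\E$ near $\overline B$. Let $T$ be a positive closed $(p,p)$-current satisfying {\rm(L)} and one of the following conditions:
\begin{itemize}
\item[(a)] $\displaystyle\int_0\sqrt{|\nu_j(r)-\nu_j(r/2)|}\,\frac{dr}r<\infty$ for all $\lowm\le j\le\upm$;
\item[(b)] there are real numbers $\nu_j$ such that $\displaystyle\int_0|\nu_j(r)-\nu_j|\,\frac{dr}r<\infty$ for all $\lowm\le j\le\upm$.
\end{itemize}
Then $T_\lambda$ converges weakly on $\pi^{-1}(B)$ as $\lambda\to\infty$. The limit is positive, closed and invariant under every $A_\lambda$, and any other admissible map gives the same limit. Thus $T$ has a unique tangent current along $B$.
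\end{theorem}

The local version allows the map and the metric to change from one piece of $B$ to another.

\begin{theorem}\label{T:main2}
Let $\omega$ be a K\"ahler form on $V$, let $B\Subset V$ be an open set along which there is an admissible map, and let $T$ be a positive closed $(p,p)$-current satisfying {\rm(L)}. Let $(B_i)$ be open sets $B_i\Subset V$ covering $B$, each with an admissible map $\tau_i$ and a metric $h_i$ on $\E$ near $\overline{B_i}$. Suppose that for each $i$ one of the following conditions holds:
\begin{itemize}
\item[(a-i)] $\displaystyle\int_0\sqrt{|\kappa_j(T,B_i\cap B,r/2,r,\tau_i,h_i)|}\,\frac{dr}r<\infty$ for all $\lowm\le j\le\upm$;
\item[(b-i)] $\displaystyle\int_0|\kappa_j^\bullet(T,B_i\cap B,r,\tau_i,h_i)|\,\frac{dr}r<\infty$ for all $\lowm\le j\le\upm$.
\end{itemize}
Then the conclusion of Theorem \ref{T:main1} holds.
\end{theorem}

\begin{remark}
These statements contain the two criteria of Nguy\^en and Truong \cite[Theorems 1.9 and 1.10]{NT}. In their setting $B$ is piecewise $\Cc^2$-smooth, the maps are strongly admissible, and the $\nu_j$ in (b) are the generalized Lelong numbers. In place of (L) they assume that $T=T^+-T^-$ near $\overline B$ with $T^\pm\in\mathrm{CL}^{p;1,1}(B)$. This means that $T^\pm$ are weak limits of positive closed $\Cc^1$ forms whose masses are bounded near $\overline B$ and whose $\Cc^1$-norms are bounded near $\partial B$. By the Arzel\`a--Ascoli theorem, this implies (L). We do not revisit their separate result on the rate of convergence for analytic sets.
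\end{remark}

The difficulty for $l>0$ is that $\tau_*T$, $\alpha$ and $\beta$ need not be positive. The proof in \cite{NT} handles this with a doubly indexed family of mass indicators and an induction on the indices. It imports from \cite{Ng} the technique of admissible estimates, a uniform mass bound and the existence of the generalized Lelong numbers. Chen, Nguy\^en and Shao \cite{CNS} recently extended criterion (b) to positive plurisubharmonic currents, under a smoother approximation hypothesis and again by means of admissible estimates.

We replace these tools by two observations.
\begin{itemize}
\item The current $T_\lambda$ differs from a positive current by $O(1/|\lambda|)$ times its own mass measure (Lemma \ref{L:P}).
\item Once $\omega$ is multiplied by a large constant, the single form $\pi^*\omega^\lowm\wedge(\pi^*\omega+\beta)^{q-\lowm}$ controls the whole mass, and it involves only the indices $j\ge\lowm$ (Lemma \ref{L:forms}).
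\end{itemize}
One application of Stokes' formula then gives both the mass bound and the decay that we need. Beyond standard calculus with currents, the only outside result used is that a positive current is dominated by its trace.

Several ideas come from earlier work. The final step, which bounds the gradient and the Laplacian of $\langle T_\lambda,\Phi\rangle$ in the dilation parameter, is that of \cite{BDM} and is also used in \cite{NT}. We carry it out with Cartan's formula and an average over rotations. Lelong--Jensen formulas on tubes are due to \cite{AB,Ng}. Positive substitutes for $\tau_*T$, built from charts, appear in \cite{Ng}. Ours is compared with $T_\lambda$ pointwise, and this is why admissible estimates are not needed. Almost monotonicity with an error proportional to the mass is familiar for semicalibrated currents, see for example \cite{PR}. The binomial combination \eqref{e:N} occurs in \cite[Proposition 1.20]{CNS} as a conserved quantity for $\mathbb P^l\subset\mathbb P^k$, with $\omega$ not rescaled.

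Section \ref{S:prep} proves the two observations. Section \ref{S:global} contains the Lelong--Jensen formula and the mass bound. Section \ref{S:local} estimates the derivatives in the dilation parameter, and Section \ref{S:proofs} proves the two theorems.

\section{Preparatory results}\label{S:prep}

It is convenient to use the parameter $t=1/\lambda$. We write
\[
T^t:=T_{1/t},\qquad\text{so that}\qquad(A_\lambda)_*T^t=T^{t/\lambda}.
\]
The parameters $t\in\C^*$ and $r>0$ are always small, and the constants $C$ do not depend on them. Put
\[
\U:=\Tube(B,1),\qquad\A:=\{y\in\U:\ \|y\|\ge1/2\}.
\]

\subsection{Positive currents}

For a current $S$ of order $0$, we denote by $|S|$ its mass measure with respect to a fixed Hermitian metric, and we set $\|S\|_E:=|S|(E)$. Inequalities between $(q,q)$-forms are meant in the sense of strong positivity, so they are preserved by pairing with a positive $(p,p)$-current.

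The coefficients of a positive current are dominated by its trace \cite[Chapter III, Proposition 1.14]{De}. We use this in the following form. If $P$ is a positive $(p,p)$-current, $\gamma$ is a continuous positive definite $(1,1)$-form and $\Psi$ is a bounded Borel form of degree $2q$, then
\begin{equation}\label{e:trace}
|P\wedge\Psi|\le C_k\,|\Psi|_\gamma\;P\wedge\gamma^q
\end{equation}
as measures, where $C_k$ depends only on $k$.

\subsection{Admissible maps}

Holomorphic coordinates $(z,w)\in\C^{k-l}\times\C^l$ on $X$ with $V=\{z=0\}$ also serve as coordinates on $\E$, through the frame $(\partial/\partial z_j)$.

\begin{definition}\label{D:adm}
An \emph{admissible map along $B$} is a $\Cc^2$ diffeomorphism $\tau$ from a neighborhood of $\overline B$ in $X$ onto a neighborhood of $\overline B$ in $\E$ which, in such coordinates, has the form $\tau=(\tau',\tau'')$ with
\[
\tau'=z+O(|z|^2),\qquad\tau''=w+O(|z|),\qquad D_w\tau'=O(|z|^2).
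\]
\end{definition}

The strongly admissible maps of \cite{Ng,NT} are of this kind, see \cite[Definitions 2.4 and 2.6]{NT}.\footnote{Strong admissibility asks that $\tau'-z$ be a quadratic polynomial in $z$, with $\Cc^2$ coefficients in $w$, plus $O(|z|^3)$. Even if nothing is assumed about the derivatives of this remainder, Taylor's formula in $w$ with step $|z|^{3/2}$ gives $D_w\tau'=O(|z|^{3/2})$. All the proofs below then hold with the error terms $r$ and $|t|$ replaced by their square roots.} The currents $T^t$ are closed and of order $0$.

Since $\tau$ is $\Cc^2$, the differential of $\tau'$ in the $z$-directions and that of $\tau''$ in the $w$-directions are both $\id+O(|z|)$. Hence the map $\tau_t:=A_{1/t}\circ\tau\circ A_t$ satisfies
\begin{equation}\label{e:taut}
\tau_t(z,w)=\big(t^{-1}\tau'(tz,w),\,\tau''(tz,w)\big)=(z,w)+O(|t|)\quad\text{in $\Cc^1$ on compact sets.}
\end{equation}
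The same estimate follows for $\tau_t^{-1}$.

\begin{lemma}\label{L:P}
There are positive $(p,p)$-currents $P^t$ on $\U$, not necessarily closed, such that
\[
|T^t-P^t|\le C|t|\,|T^t|\qquad\text{as measures on }\U.
\]
\end{lemma}

\begin{proof}
In a chart we have $T^t=(\tau_t)_*S$, where $S:=(A_{1/t})_*T$ is positive. Define $P$ by $\langle P,\Phi\rangle:=\langle S,\Phi\circ\tau_t\rangle$, where $\Phi\circ\tau_t$ is obtained by composing the coefficients of $\Phi$ with $\tau_t$. Then $P$ is positive, and $|P|=(\tau_t)_*|S|$ for the Euclidean metric of the chart. By \eqref{e:taut},
\[
|\tau_t^*\Phi-\Phi\circ\tau_t|\le C|t|\,|\Phi|\circ\tau_t .
\]
So $|T^t-P|\le C|t|\,|P|$, and therefore $|P|\le2|T^t|$ for small $t$. We glue these local currents by a finite partition of unity on $\overline B$.
\end{proof}

The next lemma is the usual independence of the admissible map, as in \cite{DS}.

\begin{lemma}\label{L:change}
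Let $\tau$ and $\tilde\tau$ be admissible maps whose domains contain an open set $O\subset V$, and let $T^t$ and $\tilde T^t$ be the corresponding currents. Suppose that the mass of $T^t$ on each compact subset of $\pi^{-1}(O)$ stays bounded as $t\to0$. Then the same holds for $\tilde T^t$, and $\tilde T^t-T^t\to0$ on $\pi^{-1}(O)$.
\end{lemma}

\begin{proof}
We have $\tilde T^t=(\sigma_t)_*T^t$, where $\sigma_t=\tilde\tau_t\circ\tau_t^{-1}$ tends to the identity in $\Cc^1$ on compact sets by \eqref{e:taut}. This gives the mass bound. It also gives $\langle\tilde T^t-T^t,\Phi\rangle=\langle T^t,\sigma_t^*\Phi-\Phi\rangle\to0$ for every test form $\Phi$.
\end{proof}

\subsection{Positive forms}

Given $x\in\overline B$, choose a holomorphic frame of $\E$ in which the matrix of $h$ is $\id+O(|w|^2)$, with $w$ centered at $x$. At the points of the fiber $\E_x$ we then have
\begin{equation}\label{e:split}
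\alpha=\ddc\log|z|^2+\Theta,\qquad\beta=\ddc|z|^2+\varphi\,\Theta .
\end{equation}
Here $\Theta=|z|^{-2}\sum z_a\bar z_b\,\ddc h_{ab}(x)$ is a real $(1,1)$-form in $dw,d\bar w$. Up to a constant factor it is the curvature of $h$ in the direction $z$, so it is bounded uniformly in $x$ and $z$.

Multiplying $\omega$ by a positive constant does not affect the hypotheses of the theorems. We may therefore assume that $-\frac12\pi^*\omega\le\Theta\le\frac12\pi^*\omega$. Set
\[
\hat\alpha:=\pi^*\omega+\alpha,\qquad\hat\beta:=\pi^*\omega+\beta,\qquad n:=q-\lowm .
\]
Let $\xi=\sum z_j\,\partial/\partial z_j$ be the Euler vector field of $\E$. By \eqref{e:split}, $\hat\beta$ is positive definite on $\overline\U$, and $\hat\alpha$ is semipositive on $\overline\A$ with kernel $\C\xi$. We measure masses on $\U$ with $\hat\beta$. The sets $\U,\A$ and the forms $\hat\alpha,\hat\beta$ are invariant under the rotations $A_\lambda$, $|\lambda|=1$.

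\begin{lemma}\label{L:forms}
We have $\hat\beta^q\le C\,\pi^*\omega^\lowm\wedge\hat\beta^n$ on $\U$ and $\hat\alpha^q\le C\,\pi^*\omega^\lowm\wedge\hat\alpha^n$ on $\A$.
\end{lemma}

\begin{proof}
Let $\gamma$ be either form. By \eqref{e:split}, at a given point $\gamma=v+\omega'$, where $v\ge0$ involves only $dz,d\bar z$ and $0\le\omega'\le2\pi^*\omega$. For $0\le j<\lowm$ we have $q-j>k-l$, so $v^{q-j}=0$. Hence
\[
\gamma^q=\sum_{j=\lowm}^q\binom qj\omega'^j\wedge v^{q-j}\le C\,\omega'^{\,\lowm}\wedge(\omega'+v)^n\le2^\lowm C\,\pi^*\omega^\lowm\wedge\gamma^n.\qedhere
\]
\end{proof}

\section{Global core estimates}\label{S:global}

\subsection{Two mass indicators}

Let $M(r):=\|T^r\|_\U$. By rotation invariance, $\|T^t\|_\U=M(|t|)$. Define
\begin{align}
N(r)&:=\int_\U T^r\wedge\pi^*\omega^\lowm\wedge\hat\beta^n=\sum_{j=\lowm}^\upm\binom n{j-\lowm}\nu_j(r),\label{e:N}\\
K(r)&:=\int_\A T^r\wedge\pi^*\omega^\lowm\wedge\hat\alpha^n=\sum_{j=\lowm}^\upm\binom n{j-\lowm}\kappa_j(r/2,r).\label{e:K}
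\end{align}
The expansions follow from $A_\lambda^*\beta=|\lambda|^2\beta$, $A_\lambda^*\alpha=\alpha$ and $\omega^{l+1}=0$. The one in \eqref{e:K} holds except for the countably many $r$ for which $\tau_*T$ has mass on $\{\|y\|=r/2\}$.

\begin{lemma}\label{L:NK}
We have $C^{-1}M(r)\le N(r)\le CM(r)$. Moreover, for $|t|=r$,
\[
0\le\int_\A P^t\wedge\hat\alpha^q\le C\big(K(r)+CrM(r)\big).
\]
In particular, $K(r)\ge-CrM(r)$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:P}, replacing $T^r$ by $P^t$ in the integrals \eqref{e:N} and \eqref{e:K} changes them by $O(rM(r))$. So the estimate involving $K$ follows from Lemma \ref{L:forms}. Likewise, Lemma \ref{L:P}, inequality \eqref{e:trace} and Lemma \ref{L:forms} give
\[
M(r)\le2\|P^r\|_\U\le C\int_\U P^r\wedge\pi^*\omega^\lowm\wedge\hat\beta^n\le CN(r)+C'rM(r).
\]
For small $r$ the last term is absorbed by the left side. The inequality $N\le CM$ is clear.
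\end{proof}

\subsection{Lelong--Jensen formula and the mass bound}

In this subsection we assume (L). Since $\tau^{-1}$ is $\Cc^2$, the current $\tau_*T$ is also a Lipschitz form near $\partial B$. Let $W$ be a small neighborhood of $\partial B$ in $V$, and let $R$ be the pull-back of this form to $W$. The operator $A_t^*$ evaluates coefficients at $(tz,w)$ and multiplies $dz$ and $d\bar z$ by $t$ and $\bar t$. Hence
\begin{equation}\label{e:bdry}
T^t=A_t^*(\tau_*T)=\pi^*R+O(|t|)\qquad\text{uniformly on each fixed tube over }W.
\end{equation}

\begin{proposition}\label{P:LJ}
We have $N(r)-N(r/2)=K(r)+O(r)$.
\end{proposition}

\begin{proof}
For $0<\epsilon<1/2$, choose a smooth function $g$ on $[0,\infty)$ with $0\le g'\le1$, equal to $x$ on $[0,1-\epsilon]$ and constant on $[1,\infty)$. For $a\in\{1,4\}$ put
\[
\theta_a:=g(a\varphi)\,d^c\log\varphi,\qquad\gamma_a:=\pi^*\omega+d\theta_a .
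\]
Near the zero section $\theta_a=a\,d^c\varphi$. So these forms are smooth, and they are bounded on $\U$ uniformly in $\epsilon$. As $\epsilon\to0$, the form $\gamma_a$ tends pointwise to $\pi^*\omega+a\beta$ where $a\varphi<1$, and to $\hat\alpha$ where $a\varphi\ge1$. Since $\pi^*\omega+4\beta=A_2^*\hat\beta$, dominated convergence gives
\[
N(r)-N(r/2)-K(r)=\lim_{\epsilon\to0}I_\epsilon,\qquad I_\epsilon:=\int_\U T^r\wedge\pi^*\omega^\lowm\wedge(\gamma_1^n-\gamma_4^n).
\]
The forms $\gamma_a$ are closed, so
\[
\gamma_1^n-\gamma_4^n=d\eta,\qquad\eta:=(\theta_1-\theta_4)\wedge\sum_{j=0}^{n-1}\gamma_1^j\wedge\gamma_4^{n-1-j}.
\]
Both $\eta$ and $d\eta$ vanish where $\varphi\ge1$ and are bounded uniformly in $\epsilon$.

Fix $\chi\in\Cc_0^\infty(B)$ equal to $1$ near the compact set $B\setminus W$, and regard it as a function on $\E$. As $T^r$ and $\omega$ are closed,
\[
I_\epsilon=-\int_\U T^r\wedge\pi^*\omega^\lowm\wedge d\chi\wedge\eta+\int_\U(1-\chi)\,T^r\wedge\pi^*\omega^\lowm\wedge d\eta .
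\]
Both integrands vanish outside $\pi^{-1}(W)$. By \eqref{e:bdry} we may replace $T^r$ by $\pi^*R$, with an error $O(r)$ that is uniform in $\epsilon$.

Now $R\wedge\omega^\lowm$ has degree $2p+2\lowm\ge2l$, so it is zero or of top degree on $W$. Its product with $d\chi$ vanishes, so the first integral becomes $0$. The second becomes $0$ by Fubini's theorem, because $d\eta$ has integral $0$ on each fiber by Stokes' formula. Thus $I_\epsilon=O(r)$ uniformly in $\epsilon$.
\end{proof}

\begin{corollary}\label{C:mass}
The mass $M(r)$ is bounded as $r\to0$. Consequently, the mass of $T^t$ on each compact subset of $\pi^{-1}(B\cup W)$ is bounded as $t\to0$.
\end{corollary}

\begin{proof}
Lemma \ref{L:NK} gives $N\ge0$ and $K(r)\ge-CrN(r)$. By Proposition \ref{P:LJ},
\[
1+N(r/2)\le(1+Cr)\big(1+N(r)\big)\qquad\text{for }0<r\le r_0 .
\]
The function $N$ is bounded on $[r_0/2,r_0]$, and $\prod_{j\ge0}(1+C2^{-j}r_0)$ is finite. So $N$ is bounded on $(0,r_0]$, and so is $M$. The last assertion follows by dilation over $B$, and from \eqref{e:bdry} over $W$.
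\end{proof}

\section{Local core estimates}\label{S:local}

In this section we do not use (L). We assume only that \emph{$M(r)$ is bounded as $r\to0$}. Put
\[
\delta(r):=|K(r)|+r .
\]
This function is bounded. By Lemma \ref{L:NK},
\begin{equation}\label{e:delta}
\delta(r)\le K(r)+Cr\qquad\text{and}\qquad\int_\A P^t\wedge\hat\alpha^q\le C\delta(|t|).
\end{equation}
We write $\iota$ for the contraction of a form with a vector field.

\begin{lemma}\label{L:coeff}
Let $\Psi$ be a test form of degree $2q$ supported in the interior of $\A$.
\begin{enumerate}
\item If $\iota_\xi\Psi=0$ or $\iota_{\bar\xi}\Psi=0$, then $\langle T^t,\Psi\rangle=O\big(\sqrt{\delta(|t|)}\big)$.
\item If $\iota_\xi\Psi=\iota_{\bar\xi}\Psi=0$, then $\langle T^t,\Psi\rangle=O\big(\delta(|t|)\big)$.
\item If $\Psi=\partial\Psi'$ or $\Psi=\dbar\Psi'$ for a test form $\Psi'$ supported in the interior of $\A$, then $\langle T^t,\Psi\rangle=O(|t|)$.
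\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{L:P}, replacing $T^t$ by $P^t$ in a pairing with a fixed form costs $O(|t|)$, and $|t|\le\delta(|t|)$.

Let $e:=\partial\log\varphi$, so that $e(\xi)=1$. Put $\epsilon:=\sqrt{\delta(|t|)}$ and consider on $\A$ the positive definite form $\gamma:=\hat\alpha+\epsilon^2\,ie\wedge\bar e$. Since $(ie\wedge\bar e)^2=0$, we have $\gamma^q=\hat\alpha^q+O(\epsilon^2)$. Then \eqref{e:delta} and the mass bound give
\[
\int_\A P^t\wedge\gamma^q\le C\epsilon^2 .
\]
Write locally $\hat\alpha=i\sum_{j<k}e_j\wedge\bar e_j$, where the $(1,0)$-forms $e_j$ vanish on $\xi$. The coframe $(e_1,\dots,e_{k-1},\epsilon e)$ is orthonormal for $\gamma$. Expand $\Psi$ in the forms $e_j$, $e$ and their conjugates. In case (1), one of $e,\bar e$ is absent from the expansion, so $|\Psi|_\gamma\le C/\epsilon$. In case (2) both are absent, so $|\Psi|_\gamma\le C$. Assertions (1) and (2) now follow from \eqref{e:trace}.

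For (3), let $\Psi=\partial\Psi'$ and let $\Psi'_0$ be the component of $\Psi'$ of bidegree $(q-1,q)$. Then $\Psi-d\Psi_0'$ has no component of bidegree $(q,q)$, so $P^t$ vanishes on it. As $T^t$ is closed, $\langle T^t,\Psi\rangle=\langle T^t-P^t,\Psi-d\Psi'_0\rangle=O(|t|)$. The case of $\dbar$ follows by conjugation.
\end{proof}

\begin{lemma}\label{L:deriv}
Let $\Phi$ be a test form of degree $2q$ supported in the interior of $\A$. For $\operatorname{Re}\zeta$ large, put $t=e^{-\zeta}$ and $f(\zeta):=\langle T^t,\Phi\rangle$. Then
\[
|\nabla f(\zeta)|\le C\sqrt{\delta(|t|)}\qquad\text{and}\qquad|\Delta f(\zeta)|\le C\delta(|t|).
\]
\end{lemma}

\begin{proof}
The function $f(\zeta)=\langle\tau_*T,A_{e^\zeta}^*\Phi\rangle$ is smooth. Applying $\partial/\partial\zeta$ or $\partial/\partial\bar\zeta$ amounts to replacing $\Phi$ by its Lie derivative $L_\xi\Phi$ or $L_{\bar\xi}\Phi$. By Cartan's formula $L_\xi=d\iota_\xi+\iota_\xi d$ and the closedness of $T^t$,
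\[
\frac{\partial f}{\partial\zeta}=\langle T^t,\iota_\xi d\Phi\rangle,\qquad\frac{\partial f}{\partial\bar\zeta}=\langle T^t,\iota_{\bar\xi}d\Phi\rangle .
\]
So the first estimate follows from Lemma \ref{L:coeff}(1).

Since $\xi$ is holomorphic, $\iota_\xi$ anticommutes with $\dbar$ and $\iota_{\bar\xi}$ anticommutes with $\partial$. Hence $L_\xi=\partial\iota_\xi+\iota_\xi\partial$ and $L_{\bar\xi}=\dbar\iota_{\bar\xi}+\iota_{\bar\xi}\dbar$, and $L_\xi$ commutes with $\dbar$. This gives
\[
L_\xi L_{\bar\xi}\Phi=\dbar\big(L_\xi\iota_{\bar\xi}\Phi\big)+\partial\big(\iota_\xi\iota_{\bar\xi}\dbar\Phi\big)-\iota_\xi\iota_{\bar\xi}\,\partial\dbar\Phi .
\]
As $\Delta f=4\langle T^t,L_\xi L_{\bar\xi}\Phi\rangle$, the second estimate follows from parts (2) and (3) of Lemma \ref{L:coeff}.
\end{proof}

\section{Proof of the criteria}\label{S:proofs}

Both theorems reduce to the following statement, which does not use (L). Put
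\[
D(r):=\sum_{j\ge0}\delta(2^{-j}r).
\]

\begin{proposition}\label{P:conv}
Suppose that $M(r)$ is bounded as $r\to0$, and that
\[
{\rm(A)}\quad\int_0\sqrt{\delta(r)}\,\frac{dr}r<\infty\qquad\text{or}\qquad{\rm(B)}\quad\int_0D(r)\,\frac{dr}r<\infty .
\]
Then, as $t\to0$, the currents $T^t$ converge on $\pi^{-1}(B)$ to a positive closed $(p,p)$-current that is invariant under every $A_\lambda$.
\end{proposition}

\begin{proof}
We show that $\langle T^t,\Phi\rangle$ has a limit for every test form $\Phi$ on $\pi^{-1}(B)$.

\smallskip\noindent\textbf{Case 1: the support of $\Phi$ does not meet $V$.}
For $b>0$ we have $\langle T^t,\Phi\rangle=\langle T^{bt},A_b^*\Phi\rangle$. Using a partition of unity, we may therefore assume that $\Phi$ is supported in the interior of $\A$. Let $f$ be as in Lemma \ref{L:deriv}. It is bounded and $2\pi i$-periodic. Write $\zeta=s+i\vartheta$, let $F(s)$ be the mean of $f(s+i\vartheta)$ over $\vartheta$, and put $u(s):=\delta(e^{-s})$. The mean of $\partial^2f/\partial\vartheta^2$ is zero, so Lemma \ref{L:deriv} gives
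\[
|F'|\le C\sqrt u,\qquad|F''|\le Cu,\qquad G(s):=\max_\vartheta|f(s+i\vartheta)-F(s)|\le C\sqrt{u(s)} .
\]

Under (A), $\sqrt u$ is integrable at $+\infty$, and so is $F'$. Under (B), $\sum_{j\ge0}u(s+j\log2)$ is integrable at $+\infty$, which means that $s\,u(s)$ is. Then $F'$ has a limit, and this limit is $0$ because $F$ is bounded. Hence $|F'(s)|\le C\int_s^\infty u$, and $F'$ is again integrable. In both cases $F$ has a limit at $+\infty$.

Since $u$ is bounded, $u$ is integrable in both cases, so $G$ is square integrable. Moreover $\nabla f$ is bounded, so $G$ is Lipschitz. Therefore $G(s)\to0$, and $\langle T^t,\Phi\rangle$ converges.

\smallskip\noindent\textbf{Case 2: $\Phi$ is arbitrary.}
Let $\rho$ be a smooth function of $\|y\|$, equal to $1$ near $V$ and to $0$ for $\|y\|\ge1/2$. Put $\rho_\epsilon(y):=\rho(y/\epsilon)$, and let $\Phi_0$ be the pull-back of $\Phi$ to $V$. On $\U$ we have $A_\epsilon^*\Phi=\pi^*\Phi_0+O(\epsilon)$. By the mass bound,
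\[
\langle T^t,\rho_\epsilon\Phi\rangle=\langle T^{\epsilon t},\rho\,A_\epsilon^*\Phi\rangle=\langle\tau_*T,\rho_{\epsilon|t|}\,\pi^*\Phi_0\rangle+O(\epsilon)
\]
uniformly in $t$. The last pairing has a limit as $t\to0$, by dominated convergence. By Case 1, so does $\langle T^t,(1-\rho_\epsilon)\Phi\rangle$. Thus the oscillation of $\langle T^t,\Phi\rangle$ as $t\to0$ is $O(\epsilon)$ for every $\epsilon>0$, and the limit exists.

\smallskip
The limit current is closed, and it is invariant because $(A_\lambda)_*T^t=T^{t/\lambda}$. On $\U$ it is also the limit of the $P^t$. So it is a positive $(p,p)$-current there, and hence everywhere by invariance.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:main1}]
By Corollary \ref{C:mass}, $M$ is bounded. Proposition \ref{P:LJ} gives
\[
\delta(r)\le|N(r)-N(r/2)|+Cr,
\]
so (a) implies (A) by \eqref{e:N}.

Assume (b). By \eqref{e:N}, there is a constant $N_0$ with $\int_0|N(r)-N_0|\,dr/r<\infty$. For almost every $r$, the series $\sum_j|N(2^{-j}r)-N_0|$ then converges, so $N(2^{-j}r)\to N_0$. By \eqref{e:delta} and Proposition \ref{P:LJ},
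\[
\delta(r)\le N(r)-N(r/2)+Cr .
\]
Summing over the radii $2^{-j}r$ gives $D(r)\le N(r)-N_0+2Cr$ for almost every $r$. So (B) holds.

In both cases Proposition \ref{P:conv} gives the convergence. By Lemma \ref{L:change}, the limit does not depend on the admissible map.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:main2}]
Let $\tau$ be an admissible map along $B$. By Corollary \ref{C:mass}, the currents defined by $\tau$ have locally bounded masses over $B\cup W$, which is a neighborhood of $\overline B$.

Fix $i$, and form $M,K,\delta,D$ with the data $(B_i\cap B,\tau_i,h_i)$, rescaling $\omega$ as in Section \ref{S:prep}. Lemma \ref{L:change}, applied on a neighborhood of $\overline{B_i\cap B}$, shows that $M$ is bounded. By \eqref{e:K}, condition (a-i) implies (A). By \eqref{e:delta} and \eqref{e:K}, for all but countably many $r$,
\[
D(r)\le\limsup_{J\to\infty}\sum_{j=\lowm}^\upm\binom n{j-\lowm}\kappa_j(2^{-J}r,r)+Cr\le C\sum_{j=\lowm}^\upm|\kappa_j^\bullet(r)|+Cr .
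\]
So (b-i) implies (B).

By Proposition \ref{P:conv}, the currents defined by $\tau_i$ converge over $B_i\cap B$ to a positive closed invariant current. By Lemma \ref{L:change}, those defined by $\tau$, or by any other admissible map, have the same limit there. The sets $B_i\cap B$ cover $B$, so the theorem follows.
\end{proof}

\end{document}
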